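\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{A diffusive lower bound for the critical dynamics of long range Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lower bounds on the dynamical critical exponent $z$ of the ferromagnetic Ising model with couplings $J_{ij}\propto r^{-(d+\sigma)}$, $0<\sigma<2$, for any reversible single spin flip dynamics. We show that $z\ge\sigma$ always, and that $z\ge2$ as soon as the critical susceptibility grows more slowly than $L^\sigma$. The second bound improves the classical inequality $z\ge2-\eta$, and carries over to couplings with infinite second moment a bound known for finite range. Superdiffusive relaxation therefore ends no later than the equilibrium crossover to short range behavior. In two dimensions, given the accepted static exponents, this excludes the law $z\simeq\sigma$ on $7/4<\sigma<2$ that was suggested by simulations on dynamical L\'evy lattices.
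\end{abstract}

\maketitle

\section{Introduction}

At a continuous transition, a single spin dynamics needs a time $\tau\sim L^z$ to decorrelate a sample of side $L$. When the couplings decay as $r^{-(d+\sigma)}$ with $\sigma<2$, two mechanisms compete to set $z$. A fluctuation may diffuse along the short bonds, in a time $L^2$, or jump along the long ones like a L\'evy flight, in a time $L^\sigma$.

In equilibrium, the standard account of this competition is due to Sak \cite{Sak}. The long bonds control the critical point only for $\sigma<2-\eta_{SR}$, where $\eta_{SR}$ is the short range anomalous dimension. This leaves a window, $7/4<\sigma<2$ in the plane, where the static exponents are short range although a L\'evy flight still beats diffusion. Aiudi, Burioni and Vezzani \cite{ABV} measured $z$ there and found values close to $\sigma$. They suggested that the dynamics remains long range up to $\sigma=2$, and asked for an analytic argument. The available rigorous bounds do not decide the matter. The classical one \cite{AH,Halperin} gives $z\ge2-\eta=7/4$, and the recent bound $z\ge2$ \cite{MSW1,MSW2} needs interactions of finite range.

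In this paper we prove that a reversible dynamics cannot be superdiffusive where the equilibrium is short range. If $\chi_L$ is the critical susceptibility of a periodic sample, then in every dimension
\begin{equation}
z\ge\sigma,\qquad\text{and}\qquad z\ge2\quad\text{if }\chi_L=o(L^\sigma).
\label{eq:main}
\end{equation}
If $\chi_L$ scales as $L^y$ with $y<\sigma$, the autocorrelation time of the magnetization is at least $L^2$ divided by a power of $\log L$. Both statements follow from an inequality between dynamic and static quantities that holds at every size and temperature, without any scaling assumption. The static condition in Eq.~\eqref{eq:main} is an input when we apply the result to the window above, and we do not prove it there.

The proof compares heat bath updates of blocks of two different sizes. The comparison gains a diffusive factor, up to an error given by the interaction energy of two distant blocks. When this energy decreases with the block size, iterating the comparison removes the effect of the long bonds.

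Section~\ref{sec:model} defines the model and reviews earlier work. Section~\ref{sec:block} proves the comparison of block dynamics, and Section~\ref{sec:eq} the equilibrium estimates that it needs. Section~\ref{sec:z} contains the bounds on $z$ and their consequences in one and two dimensions. Section~\ref{sec:end} lists what remains open. Three elementary computations are placed in the appendices.

\section{The long range Ising model}
\label{sec:model}

Fix $d\ge1$ and $0<\sigma<2$. On the torus $\Lambda_L=(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$ spins $S_i=\pm1$, let
\begin{equation}
H=-\frac12\sum_{i\ne j}J_{ij}S_iS_j,\qquad
J_{ij}=\sum_{n\in\mathbb Z^d}|i-j+Ln|^{-(d+\sigma)}.
\label{eq:H}
\end{equation}
Keeping only the largest term of the sum gives the minimum image convention, for which all proofs are the same. Write $|v|_\infty$ for the sup distance on the torus. For the shortest representative of $v$ and $n\neq0$ we have $|v+Ln|\ge|v|_\infty|n|_\infty$. Hence
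\begin{equation}
J_{ij}\le A\,|i-j|_\infty^{-(d+\sigma)},\qquad A=A(d,\sigma).
\label{eq:A}
\end{equation}
The Gibbs measure is $\mu\propto e^{-\beta H}$, with averages $\langle\cdot\rangle$. The critical point of the model on $\mathbb Z^d$ is $\beta_c$. Whenever it appears we assume that it is finite, that is, $d\ge2$ or $\sigma\le1$.

Let $M=\sum_iS_i$, and for an observable $F$ set
\begin{equation}
\chi_L(F)=\frac{\Var F}{N},\qquad \chi_L=\chi_L(M),\qquad \delta_L=\beta\chi_LL^{-\sigma}.
\end{equation}
In particular $\chi_1=1$ and $\delta_1=\beta$. The number $\delta_L$ is the typical interaction energy, in units of the temperature, of two blocks of side $L$ at a distance of order $L$. If $\chi_L\sim L^y$ at $\beta_c$, the renormalization group \cite{FMN,Sak} predicts three regimes:
\begin{itemize}
\item mean field, for $\sigma<d/2$, with $y=d/2$;
\item long range, for $d/2<\sigma<2-\eta_{SR}$, with $y=2-\eta=\sigma$;
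\item short range, for $\sigma>2-\eta_{SR}$, with $y=2-\eta_{SR}<\sigma$, so that $\delta_L\to0$.
\end{itemize}

The dynamics runs in continuous time. Spin $i$ flips at a rate $c_i(S)\in(0,1]$ that satisfies detailed balance with respect to $\mu$. The Glauber (heat bath) and Metropolis rules are examples. The generator is denoted by $-W$. The integrated autocorrelation time of $F$ in equilibrium is
\begin{equation}
\tau_L(F)=\frac1{\Var F}\int_0^\infty\Cov\big(F(0),F(t)\big)\,dt .
\end{equation}
It never exceeds the inverse spectral gap, so our lower bounds apply to the latter too. We write $\tau_L=\tau_L(M)$ and define, at $\beta_c$,
\begin{equation}
z=\limsup_{L\to\infty}\frac{\log\tau_L}{\log L}.
\end{equation}

\subsection*{Earlier approaches to the dynamical exponent}

{\it Simulations.} In the dynamical L\'evy lattice of Ref.~\cite{ABV}, a spin is updated against three neighbors, drawn afresh from the power law at each step. This rule does not satisfy detailed balance, but it reproduces Sak's static exponents within errors. For $d=2$ the autocorrelation time of $|M|$ gave $z=1.76(2)$ at $\sigma=1.75$ and $z=1.91(3)$ at $\sigma=1.9$. The nearest neighbor value is $2.1667(5)$ \cite{NB}.

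{\it Renormalization group.} Pagni, Ihssen and Defenu \cite{PID} computed $z(\sigma)$ with the functional renormalization group, within Sak's scenario. The calculation rests on a truncation of the effective action and does not give bounds.

{\it Rigorous bounds.} Using $M$ as a trial function gives $\tau_L\ge\chi_L/2$, that is $z\ge y$ \cite{AH,Halperin}. Masaoka, Soejima and Watanabe \cite{MSW1,MSW2} proved that the gap of the critical nearest neighbor model is at most $C(\log L/L)^2$. They view the generator as a frustration free Hamiltonian and apply the Gosset--Huang inequality \cite{GH}, which requires each update to commute with all but boundedly many others. The general inverse square bound of Lemm and Lucia \cite{LL} also assumes finite range. In the model \eqref{eq:H} all spins interact and $\sum_jJ_{0j}|j|^2$ diverges with $L$. The bound $z\ge2$ is then not expected to hold for small $\sigma$, so a proof has to detect the static regime.

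\section{Block dynamics}
\label{sec:block}

Let $(f,g)=\langle fg\rangle$, with norm $\|f\|$. For a set $B$ of sites, let $E_B$ be the conditional expectation given the spins outside $B$, and let $Q_B=1-E_B$. Both are orthogonal projections. The form $(f,Q_Bf)$ is the mean conditional variance of $f$, and $Q_{B'}Q_B=Q_B$ if $B\subset B'$. For the cube $B_s(x)=x+\{0,\dots,s-1\}^d$ we write $Q_{s,x}$, and we define
\begin{equation}
W_s=s^{-d}\sum_{x\in\Lambda_L}Q_{s,x}.
\end{equation}
The dynamics generated by $-W_s$ resamples whole cubes, each spin at total rate one. The kernel of $W_s$, like that of $W$, consists of the constants. All inverses are taken on functions of mean zero. We use repeatedly that $0<X\le Y$ implies $Y^{-1}\le X^{-1}$.

The case $s=1$ is the heat bath dynamics, whose rates are $\mu(S^i)/(\mu(S)+\mu(S^i))$, with $S^i$ the configuration flipped at $i$. Detailed balance and $c_i\le1$ give
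\[
\mu(S)c_i(S)\le\min\{\mu(S),\mu(S^i)\}\le\frac{2\mu(S)\mu(S^i)}{\mu(S)+\mu(S^i)} .
\]
Comparing Dirichlet forms, we get
\begin{equation}
W\le2W_1 .
\label{eq:hb}
\end{equation}

Projections on distant cubes do not commute, and we measure the defect as follows. An even function $\rho_s(v)\ge0$ is called \emph{admissible} if, for all $u$, $x$ and $v$,
\begin{equation}
(Q_{s,x}u,Q_{s,x+v}u)\ge-\frac{\rho_s(v)}2\Big(\|Q_{s,x}u\|^2+\|Q_{s,x+v}u\|^2\Big).
\label{eq:rho}
\end{equation}
By the Cauchy--Schwarz inequality, Eq.~\eqref{eq:rho} holds whenever $\rho_s(v)\ge1$.

\begin{proposition}
\label{prop:compare}
Let $2s\le\ell<L$ and $\kappa=4^d$. Let $\rho_s$ be admissible, and let $\varepsilon>0$ satisfy
\begin{equation}
\varepsilon\ge s^{-d}\sum_{v\in\Lambda_L}\min\Big\{1,\frac{2\pi^2d^2|v|_\infty^2}{\ell^2}\Big\}\rho_s(v).
\label{eq:eps}
\end{equation}
Then $W_\ell^{-1}\le\kappa\,(1+\varepsilon W_s^{-1})$.
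\end{proposition}

The proof uses a weighted sum of local squares, a device due to Knabe \cite{Knabe} and to Gosset and Mozgunov \cite{GM}, with product weights as in Ref.~\cite{LX}. For finite range, Anshu, Arad and Vidick \cite{AAV} showed that coarse graining amplifies the gap quadratically. What we need in addition is an operator inequality that tolerates long range terms and can be iterated.

\begin{proof}
Put $m=\ell-s+1$. Appendix~\ref{app:weights} gives a weight $\phi\ge0$, supported in $B_m(0)$, such that
\begin{equation}
\frac{\ell^d\|\phi\|_2^2}{\|\phi\|_1^2}\le\kappa,\qquad
0\le1-K(v)\le\min\Big\{1,\frac{2\pi^2d^2|v|_\infty^2}{\ell^2}\Big\},
\label{eq:weights}
\end{equation}
where $K(v)=\|\phi\|_2^{-2}\sum_x\phi(x)\phi(x+v)$. Given $u$, set
\[
g_x=Q_{s,x}u,\qquad G_w=\sum_x\phi(x-w)\,g_x .
\]
If $\phi(x-w)\ne0$ then $B_s(x)\subset B_\ell(w)$, so $Q_{\ell,w}G_w=G_w$. Moreover $\sum_wG_w=\|\phi\|_1s^dW_su$. For every $f$, the Cauchy--Schwarz inequality gives
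\begin{equation}
\|\phi\|_1^2s^{2d}(f,W_su)^2=\Big(\sum_w(Q_{\ell,w}f,G_w)\Big)^2\le\ell^d(f,W_\ell f)\sum_w\|G_w\|^2 .
\label{eq:CS}
\end{equation}
Expanding the squares and using Eqs.~\eqref{eq:rho}--\eqref{eq:weights},
\begin{align}
\|\phi\|_2^{-2}\sum_w\|G_w\|^2
&=\Big\|\sum_xg_x\Big\|^2-\sum_{x,v}\big(1-K(v)\big)(g_x,g_{x+v})\nonumber\\
&\le\Big\|\sum_xg_x\Big\|^2+s^d\varepsilon\sum_x\|g_x\|^2
=s^{2d}\big(u,W_s(W_s+\varepsilon)u\big).
\end{align}
Inserting this in Eq.~\eqref{eq:CS} yields
\[
(f,W_su)^2\le\kappa\,(f,W_\ell f)\,\big(u,W_s(W_s+\varepsilon)u\big).
\]
Now take $u=(W_s+\varepsilon)^{-1}f$. The last factor then equals $(f,W_su)$, and we obtain $W_s(W_s+\varepsilon)^{-1}\le\kappa W_\ell$. Inverting proves the claim.
\end{proof}

\section{Equilibrium properties}
\label{sec:eq}

We now bound $\rho_s$ in terms of $\delta_s$. We use the Griffiths and FKG inequalities \cite{FV}, and the following result of Ding, Song and Sun \cite[Corollary 1.3]{DSS}. For a finite Ising ferromagnet in arbitrary site dependent fields $h$,
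\begin{equation}
\Cov_h(S_i,S_j)\le\langle S_iS_j\rangle_{h=0}.
\label{eq:DSS}
\end{equation}

\subsection{One block}

\begin{lemma}
\label{lem:one}
Let $B$ be a cube of side $s\le L$ in $\Lambda_L$. Freeze the spins outside $B$ and add arbitrary fields inside. The covariance matrix of $(S_i)_{i\in B}$ then has operator norm at most $\chi_s$.
\end{lemma}

\begin{proof}
The frozen spins act as fields. By FKG and Eq.~\eqref{eq:DSS}, each entry lies between $0$ and $\langle S_iS_j\rangle_B$, the correlation of the isolated cube in zero field. Identify $B$ with $\Lambda_s$. The difference $v$ of two sites of $B$ has $|v_k|<s$ in each coordinate, so $|v_k+Ln_k|\ge|v_k+sn_k|$ for every integer $n_k$. Thus the couplings \eqref{eq:H} inside $B$ are at most those of $\Lambda_s$. By Griffiths' inequality every row of the matrix has sum at most $\chi_s$. For a symmetric matrix with nonnegative entries, this bounds the norm.
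\end{proof}

\subsection{Two blocks}

\begin{lemma}
\label{lem:two}
For $|v|_\infty\ge2s$, Eq.~\eqref{eq:rho} holds with
\begin{equation}
\rho_s(v)=2^{d+\sigma+1}A\,\delta_s\big(s/|v|_\infty\big)^{d+\sigma}.
\label{eq:theta}
\end{equation}
\end{lemma}

The first step of the proof adapts the Gaussian decoupling of Bauerschmidt and Bodineau \cite{BB}, which was combined with Eq.~\eqref{eq:DSS} in Ref.~\cite{BD}. The second step is the two projection inequality of Ref.~\cite{FNW}.

\begin{proof}
Call $\theta$ the right side of Eq.~\eqref{eq:theta}. We may assume $\theta<1$. The cubes $B=B_s(x)$ and $B'=B_s(x+v)$ are at distance at least $|v|_\infty/2$. By Eq.~\eqref{eq:A}, the matrix $I=(\beta J_{ij})_{i\in B,j\in B'}$ has norm at most
\[
a=\beta s^dA\,(|v|_\infty/2)^{-(d+\sigma)},\qquad\text{and}\qquad 2a\chi_s=\theta .
\]

{\it Step 1.} Freeze the spins outside $B\cup B'$. We claim that, under the conditional measure,
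\begin{equation}
|\Cov(f,g)|\le\theta\sqrt{\Var f\,\Var g}
\label{eq:maxcorr}
\end{equation}
whenever $f$ depends only on the spins of one cube and $g$ only on those of the other.

Let $\Gamma=\left(\begin{smallmatrix}a&I\\ I^T&a\end{smallmatrix}\right)$, so that $0\le\Gamma\le2a$. Since $S_i^2=1$, the conditional measure is proportional to $e^{S\cdot\Gamma S/2}\,\nu(S_B)\,\nu'(S_{B'})$, where $\nu$ and $\nu'$ are the Ising measures of the single cubes in the field of the frozen spins. Let $\zeta$ be the sum of $\Gamma^{1/2}S$ and an independent standard Gaussian vector. The joint law of $(S,\zeta)$ is proportional to
\[
e^{-|\zeta|^2/2+\zeta\cdot\Gamma^{1/2}S}\,\nu(S_B)\,\nu'(S_{B'}).
\]
Given $\zeta$, the two cubes are independent. By Lemma~\ref{lem:one}, the conditional covariance matrix $\Sigma_\zeta$ of $S$ satisfies $\Gamma^{1/2}\Sigma_\zeta\Gamma^{1/2}\le\theta$. The law of $\zeta$ has a density $e^{-U}$ with
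\[
\operatorname{Hess}U=1-\Gamma^{1/2}\Sigma_\zeta\Gamma^{1/2}\ge1-\theta .
\]
The Brascamp--Lieb inequality \cite{BL} therefore gives $(1-\theta)\Var\bar f\le\mathbb E|\nabla\bar f|^2$ for $\bar f(\zeta)=\mathbb E[f\,|\,\zeta]$. Since $\nabla\bar f=\Cov(f,\Gamma^{1/2}S\,|\,\zeta)$, the Cauchy--Schwarz inequality gives $|\nabla\bar f|^2\le\theta\Var(f\,|\,\zeta)$. Hence
\[
(1-\theta)\Var\bar f\le\theta\,(\Var f-\Var\bar f),
\]
that is, $\Var\bar f\le\theta\Var f$. The same holds for $g$. Conditional independence gives $\Cov(f,g)=\Cov(\bar f,\bar g)$, and Eq.~\eqref{eq:maxcorr} follows.

{\it Step 2.} Let $P=E_{B\cup B'}$ and $Pu=0$. The functions $f=E_Bu$ and $g=E_{B'}u$ satisfy $Pf=Pg=0$. Averaging Eq.~\eqref{eq:maxcorr} over the frozen spins gives $(f,g)\le\theta\|f\|\|g\|$. Therefore
\[
\|f\|^2+\|g\|^2=(u,f+g)\le\|u\|\sqrt{(1+\theta)(\|f\|^2+\|g\|^2)},
\]
so $E_B+E_{B'}\le1+\theta$ on the kernel of $P$. The operator $X=Q_B+Q_{B'}$ is thus at least $1-\theta$ on the kernel of $P$, and it vanishes on the range of $P$. It follows that $X^2\ge(1-\theta)X$, or
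\[
Q_BQ_{B'}+Q_{B'}Q_B=X^2-X\ge-\theta X .
\]
This is Eq.~\eqref{eq:rho}.
\end{proof}

\subsection{Growth of the critical susceptibility}

The only property of $\beta_c$ that we need is a standard consequence of the Simon--Lieb inequality. It is derived in Appendix~\ref{app:growth}.

\begin{lemma}
\label{lem:growth}
At $\beta_c$, for every $0<b<1$ with $b\le\sigma$, there is $c>0$ such that $\chi_L\ge cL^b$ for all $L$.
\end{lemma}

\section{The dynamical critical exponent}
\label{sec:z}

\subsection{Scaling analysis}

Take $\rho_s(v)=1$ for $|v|_\infty<2s$, and use Eq.~\eqref{eq:theta} otherwise. The first group contains at most $(4s)^d$ vectors, so it contributes at most $C(s/\ell)^2$ to Eq.~\eqref{eq:eps}. There are at most $Cr^{d-1}$ vectors with $|v|_\infty=r$, so the second group contributes at most
\[
C\delta_ss^\sigma\sum_{r\ge1}\min\{1,r^2/\ell^2\}\,r^{-1-\sigma}\le C'\delta_s(s/\ell)^\sigma .
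\]
Here we used $0<\sigma<2$. Proposition~\ref{prop:compare} now gives, for $2s\le\ell<L$,
\begin{equation}
W_\ell^{-1}\le\kappa+\omega(s,\ell)\,W_s^{-1},\qquad
\omega(s,\ell)=C_0\Big[\Big(\frac s\ell\Big)^2+\delta_s\Big(\frac s\ell\Big)^\sigma\Big].
\label{eq:step}
\end{equation}
The constant $C_0\ge1$ depends only on $d$ and $\sigma$, and is bounded for $\sigma$ in compact subsets of $(0,2)$.

The two terms of $\omega$ are the diffusive and the L\'evy mechanisms. The L\'evy term is weighted by the effective coupling $\delta_s$ instead of the bare coupling $\beta$. When $\delta_s$ is small, one can increase the scale by a large factor before this term matters, and then start again from the new scale.

Call a \emph{chain} to $s\ge2$ a sequence of integers $1=s_0<s_1<\dots<s_n=s$ with $s_{j+1}\ge2s_j$ for all $j$, and with $\omega(s_j,s_{j+1})\le1/2$ for $j\ge1$. No condition on $\omega$ is imposed at the first step. Define
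\begin{equation}
T(s)=\max_{\text{chains}}\ \prod_{j=0}^{n-1}\omega(s_j,s_{j+1})^{-1}.
\end{equation}
This time scale depends only on the static numbers $\delta_r$ with $r<s$, and not on $L$. Iterate Eq.~\eqref{eq:step} along the best chain. The additive constant is $\kappa$ after the first step, and it stays at most $2\kappa$ because $\kappa+\frac12\cdot2\kappa=2\kappa$. Thus
\begin{equation}
W_s^{-1}\le2\kappa+\frac{W_1^{-1}}{T(s)}\le2\kappa+\frac{2W^{-1}}{T(s)},\qquad 2\le s<L,
\label{eq:iterated}
\end{equation}
where the second inequality is Eq.~\eqref{eq:hb}. The following bounds on $T$ are proved in Appendix~\ref{app:scales}.

\begin{proposition}
\label{prop:T}
There are $\delta_0\in(0,1)$ and $C_1>0$, depending only on $d$ and $\sigma$, such that for all $s\ge2$:

(a) $T(s)\ge s^\sigma/[C_0(1+\beta)]$.

(b) If $\limsup_r\delta_r<\delta\le\delta_0$, then $T(s)\ge c\,s^{2-C_1/\log(1/\delta)}$, with $c>0$ independent of $s$.

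(c) If $y<\sigma$ and $\beta\chi_r\le ar^y$ for all $r\le s$, then $T(s)\ge c\,s^2(\log s)^{-C}$, with $c>0$ and $C$ depending only on $d,\sigma,y,a$.
\end{proposition}

\subsection{The autocorrelation time}

\begin{theorem}
\label{thm:ineq}
Let $\beta>0$ and $2\le s<L$. Let $F$ be $M$, $|M|$, or any other nonconstant $1$-Lipschitz function of $M$. Then
\begin{equation}
\tau_L(F)\ge T(s)\left[\frac{\chi_L(F)}{2\chi_s}-\kappa\right].
\label{eq:master}
\end{equation}
Moreover, in equilibrium, $\big\langle(M(t)-M(0))^2\big\rangle\le8\kappa N\chi_s$ for all $0\le t\le T(s)$.
\end{theorem}

\begin{proof}
Subtract the mean from $F$, and write $T=T(s)$. Given the spins outside a cube of side $s$, the variance of $F$ is at most that of $M$. The latter is at most $s^d\chi_s$ by Lemma~\ref{lem:one}. Hence $(F,W_sF)\le N\chi_s$. We also have $(F,W^{-1}F)=\tau_L(F)\|F\|^2$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:iterated} give
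\[
\|F\|^4\le(F,W_sF)(F,W_s^{-1}F)\le N\chi_s\,\|F\|^2\Big(2\kappa+\frac{2\tau_L(F)}T\Big).
\]
Since $\|F\|^2=N\chi_L(F)$, this is Eq.~\eqref{eq:master}.

For the second claim, invert Eq.~\eqref{eq:iterated} and use $1-e^{-x}\le2x/(1+x)$. For $t\le T$,
\[
W_s\ge\frac1{2\kappa}\,\frac{TW}{1+TW}\ge\frac{1-e^{-tW}}{4\kappa}.
\]
The mean square displacement equals $2(M,(1-e^{-tW})M)$, so it is at most $8\kappa(M,W_sM)\le8\kappa N\chi_s$.
\end{proof}

We can now prove the main result. It does not assume that any exponent exists.

\begin{theorem}
\label{thm:main}
Let $\beta=\beta_c$ and $\bar\delta=\limsup_L\delta_L$.

(i) $\tau_L\ge cL^\sigma$ for infinitely many $L$. In particular $z\ge\sigma$.

(ii) If $\bar\delta=0$, then $z\ge2$. If $0<\bar\delta<\delta_0$, then $z\ge2-C_1/\log(1/\bar\delta)$.

(iii) If $\chi_L=O(L^y)$ with $y<\sigma$, then $\tau_L\ge cL^2(\log L)^{-C}$ for infinitely many $L$.
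\end{theorem}

\begin{proof}
Take $b$ as in Lemma~\ref{lem:growth}, and an integer $k\ge2$ with $k^b>4\kappa$. Then $\chi_{k^{n+1}}\ge4\kappa\chi_{k^n}$ for infinitely many $n$. Otherwise we would have $\chi_{k^n}=O((4\kappa)^n)$, contrary to the lemma. For these $n$, Eq.~\eqref{eq:master} with $L=k^{n+1}$ and $s=k^n$ gives $\tau_L\ge\kappa T(L/k)$. The three claims follow from the three parts of Proposition~\ref{prop:T}, letting $\delta\downarrow\bar\delta$ in part (b).
\end{proof}

Thus $z<2$ forces $\chi_L\ge cL^\sigma$ along a sequence of sizes. The next corollary gives versions that hold at every large size.

\begin{corollary}
\label{cor}
Let $0<y<\sigma$ and let $F$ be $M$ or $|M|$.

(i) Suppose that, at some $\beta$ which may depend on $L$, we have $\beta\chi_r\le ar^y$ for all $r\le L$ and $\beta\chi_L(F)\ge a'L^y$, with fixed $a,a'>0$. Then $\tau_L(F)\ge cL^2(\log L)^{-C}$ for all large $L$.

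(ii) If $\chi_L$ and $\chi_L(F)$ are both $L^{y+o(1)}$ at $\beta_c$, then $\tau_L(F)\ge L^{2-o(1)}$.

(iii) Suppose $\chi_L=O(L^y)$ at $\beta_c$. Let $\chi(\beta)$ be the susceptibility on $\mathbb Z^d$. Then for $\beta<\beta_c$ with $\chi(\beta)$ large,
\[
\liminf_{L\to\infty}\tau_L\ge c\,\chi(\beta)^{2/y}\,[\log\chi(\beta)]^{-C}.
\]

(iv) Let $\beta=\beta_c$ and $s\ge2$. For all large $L$, there is a configuration frozen outside a cube of side $s$ for which the heat bath dynamics inside has inverse gap larger than $T(s)/2$.
\end{corollary}

The hypotheses of (i) are what finite size scaling predicts in the short range regime, both at $\beta_c$ and at the peak of the susceptibility. The choice $F=|M|$ at the peak is the protocol of Ref.~\cite{ABV}.

\begin{proof}
In (i)--(iii) we choose $s$ with $\chi_L(F)\ge4\kappa\chi_s$. Then $\tau_L(F)\ge\kappa T(s)$, and Proposition~\ref{prop:T}(c) applies.

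For (i), take $s=\lfloor L/k\rfloor$ with $k\ge2$ and $k^y\ge4\kappa a/a'$. For (ii), take $s=\lceil L^{1-\epsilon}\rceil$, use the proposition with an exponent between $y$ and $\sigma$, and let $\epsilon\downarrow0$. For (iii), Griffiths' inequality gives $\chi_r(\beta)\le\chi_r(\beta_c)\le a''r^y$ for some $a''$, and $\liminf_L\chi_L(\beta)\ge\chi(\beta)$. Take $s=\lfloor(\chi(\beta)/8\kappa a'')^{1/y}\rfloor$.

For (iv), let $\tau^*$ be the largest inverse gap over all frozen configurations. Then $Q_{s,x}\le\tau^*\sum_{i\in B_s(x)}Q_{1,i}$, and summing over $x$ gives $W_s\le\tau^*W_1$. By Eq.~\eqref{eq:iterated},
\[
W_1^{-1}\le\tau^*\big(2\kappa+W_1^{-1}/T(s)\big).
\]
If $\tau^*\le T(s)/2$, this implies $W_1^{-1}\le2\kappa T(s)$. Since $(M,W_1M)\le N$, we get $\chi_L\le2\kappa T(s)$. By Lemma~\ref{lem:growth} this fails for large $L$.
\end{proof}

\subsection{Results in one and two dimensions}

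For $d=1$ and $\sigma<1$, Lemma~\ref{lem:growth} gives $\chi_L\ge cL^\sigma$. There is no short range critical window, and the bound $z\ge\sigma$ already follows from the classical inequality.

For $d=2$ and $1<\sigma<2$, the classical inequality with Lemma~\ref{lem:growth} gives only $z\ge1$. Theorem~\ref{thm:main}(i) gives $z\ge\sigma$ with no assumption on the static exponents.

In the window $7/4<\sigma<2$, Sak's scenario has $y=7/4<\sigma$, a value supported by the simulations of Refs.~\cite{LB,APR}. Theorem~\ref{thm:main} then raises the bound from $z\ge7/4$ to
\begin{equation}
z\ge2\qquad(d=2,\ 7/4<\sigma<2).
\end{equation}
This does not require Sak's scenario to be exact. Xiao, Liu, Fan and Deng \cite{XLFD}, who dispute it, find $\eta=0.335(4)$ at $\sigma=1.75$ and $\eta=0.293(3)$ at $\sigma=1.875$. These values also satisfy $y<\sigma$. The condition would fail in the original proposal \cite{FMN} that $\eta=2-\sigma$ up to $\sigma=2$.

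At $\sigma=7/4$, field theory predicts a logarithmic suppression of the two point function, and an amplitude that vanishes as $\sigma\uparrow7/4$ \cite{BPR,BRRZ}. If $\chi_L$ behaves accordingly, Theorem~\ref{thm:main}(ii) gives $z\ge2$ at $\sigma=7/4$ itself, and a lower bound that tends to $2$ as $\sigma\uparrow7/4$.

At $\sigma=1.9$, Ref.~\cite{ABV} reports $y=1.766(69)$ together with $z=1.91(3)$. By Theorem~\ref{thm:main}, no pair with $y<\sigma$ and $z<2$ can be the asymptotic exponents of the long range Ising model. The theorem does not cover the dynamical L\'evy lattice itself, which is not reversible. So either those estimates are not yet asymptotic, or that algorithm has a different critical dynamics from the model it represents. The first possibility is plausible. With $y=7/4$, the coupling $\delta_L\sim L^{-0.15}$ falls only by a factor of about $2.5$ between $L=1$ and $L=512$.

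\section{Conclusion and perspectives}
\label{sec:end}

We have bounded the autocorrelation time of the long range Ising model from below by equilibrium quantities alone. The exponent $z$ is never smaller than $\sigma$, and it is at least $2$ whenever the effective long range coupling $\delta_L$ tends to zero. The superdiffusive regime of a reversible single spin dynamics therefore cannot extend beyond the static crossover.

Three questions remain open here. We have not proved that $\delta_L\to0$ for any $\sigma<2$, which is an equilibrium problem. We have no upper bound, and we have not shown that $z$ equals its nearest neighbor value in the short range window. Finally, the proof depends on detailed balance, and the dynamical L\'evy lattice would need a different argument. The bound on the mean square displacement in Theorem~\ref{thm:ineq} may help to test that algorithm, because it concerns times much shorter than the relaxation time.

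\appendix

\section{The weights}
\label{app:weights}

We prove Eq.~\eqref{eq:weights}. For $x\in B_m(0)$ let
\[
\phi(x)=\prod_{k=1}^d\sin\frac{\pi(x_k+1)}{m+1},
\]
and let $\phi=0$ elsewhere. Since $0\le\phi\le1$ and $m+1\ge\ell/2$,
\[
\|\phi\|_1\ge\|\phi\|_2^2=\Big(\frac{m+1}2\Big)^d\ge\Big(\frac\ell4\Big)^d .
\]
This gives the first inequality.

Each factor of $\phi$ is the lowest Dirichlet mode of an interval, and $m<L$. For a unit lattice vector $e$ we thus have
\[
\|\phi(\cdot+e)-\phi\|_2^2=2\Big(1-\cos\frac\pi{m+1}\Big)\|\phi\|_2^2\le\Big(\frac{2\pi}\ell\Big)^2\|\phi\|_2^2 .
\]
A shift by $v$ is a sum of at most $d|v|_\infty$ unit shifts, so
\[
1-K(v)=\frac{\|\phi(\cdot+v)-\phi\|_2^2}{2\|\phi\|_2^2}\le\frac{2\pi^2d^2|v|_\infty^2}{\ell^2}.
\]
The same identity shows $K\le1$, and $K\ge0$ because $\phi\ge0$.

\section{Proof of Lemma~\ref{lem:growth}}
\label{app:growth}

We use the following form of the Simon--Lieb criterion \cite{Simon,Lieb}, proved for infinite range couplings in Ref.~\cite[Section 2]{DCT}. At $\beta_c$, every finite $D\subset\mathbb Z^d$ containing $0$ satisfies
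\[
\beta_c\sum_{i\in D}\sum_{j\notin D}|i-j|^{-(d+\sigma)}\langle S_0S_i\rangle_D\ge1 ,
\]
where $\langle\cdot\rangle_D$ has free boundary conditions.

Take $D=\{-r,\dots,r\}^d$ with $0\le r\le R=\lfloor(L-1)/2\rfloor$. The sum over $j$ is at most $C(r+1-|i|_\infty)^{-\sigma}$. By Griffiths' inequality, $\langle S_0S_i\rangle_D$ is at most the correlation on $\Lambda_L$. Summing over $r$ gives
\[
R+1\le C\beta_c\,\chi_L\sum_{k=1}^{R+1}k^{-\sigma}\le C\beta_c\,\chi_L\,\frac{(R+1)^{1-b}}{1-b}.
\]
Since $R+1\ge L/2$, the lemma follows.

\section{Choice of the scales}
\label{app:scales}

We prove Proposition~\ref{prop:T}. Part (a) is the chain with a single step, for which $\omega(1,s)\le C_0(1+\beta)s^{-\sigma}$. In the other parts we build the chain downward from $s$, passing from a scale $\ell$ to a smaller scale $r$. With $q=\ell/r$,
\begin{equation}
\omega(r,\ell)=C_0\,q^{-2}\big(1+\delta_rq^{2-\sigma}\big).
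\label{eq:q}
\end{equation}
We stop at a bounded scale $s_1\ge2$, and close the chain with the step from $1$ to $s_1$. That step has $\omega\le C_0(1+\beta)$.

{\it Part (b).} Set $\delta_0=(16C_0)^{-(2-\sigma)/2}$ and $k=\delta^{-1/(2-\sigma)}$, so that $k\ge4\sqrt{C_0}\ge4$. Fix $s_*\ge2$ with $\delta_r\le\delta$ for $r\ge s_*$. As long as $\ell\ge ks_*$, take $r=\lceil\ell/k\rceil$. Then $r\ge s_*$ and $k/2\le q\le k$. Hence $\delta_rq^{2-\sigma}\le1$, and
\[
\omega(r,\ell)\le2C_0q^{-2}\le8C_0/k^2\le1/2 .
\]
Since $q\ge\sqrt k$, we have $2C_0\le q^\gamma$ with
\[
\gamma=\frac{2\log(2C_0)}{\log k}=\frac{C_1}{\log(1/\delta)},\qquad C_1=2(2-\sigma)\log(2C_0).
\]
The ratios $q$ multiply to $s/s_1$, where $2\le s_1<ks_*$. Therefore $T(s)\ge(s/s_1)^{2-\gamma}/[C_0(1+\beta)]$.

{\it Part (c).} Let $p=(2-\sigma)/(2-y)\in(0,1)$ and $r=\lceil\ell^p\rceil$. Then $\ell^{1-p}/2\le q\le\ell^{1-p}$, and
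\[
\delta_rq^{2-\sigma}\le a\,\ell^{-p(\sigma-y)+(1-p)(2-\sigma)}=a .
\]
By Eq.~\eqref{eq:q}, $\omega(r,\ell)\le C_2q^{-2}$ with $C_2=C_0(1+a)$. Choose $\ell_*\ge3$, depending only on $p$ and $C_2$, such that $\ell\ge\ell_*$ implies
\[
q\ge2,\qquad C_2q^{-2}\le1/2,\qquad r\le\ell^{(1+p)/2}.
\]
Descend until the scale is below $\ell_*$. All scales are at least $2$, and each step multiplies the logarithm of the scale by at most $(1+p)/2$. The number $n'$ of steps is thus at most $\log(\log_2s)/\log\frac2{1+p}$. Using $\beta=\beta\chi_1\le a$ for the closing step,
\[
T(s)\ge(s/\ell_*)^2\,C_2^{-n'-1}\ge c\,s^2(\log s)^{-C}.
\]

\end{document}
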